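\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\newcommand*{\hh}{\mathscr{H}}
\newcommand*{\kk}{\mathscr{K}}
\newcommand*{\mm}{\mathscr{M}}
\newcommand*{\ee}{\mathscr{E}}
\newcommand*{\ddd}{\mathscr{D}}
\newcommand*{\nul}{\mathscr{N}}
\newcommand*{\ran}{\mathscr{R}}
\newcommand*{\ogr}{\boldsymbol{B}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\is}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[Hereditarily normaloid $n$th roots]
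{Hereditarily normaloid $n$th roots of bounded\\
and unbounded quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Pietrzycki and J. Stochel proved that an $n$th root of a
quasinormal operator is quasinormal if it is bounded and of class A,
or closed and subnormal. J.-B. Zhou and S. Yang recently replaced
class A by paranormality. We give a necessary and sufficient
condition: a closed $n$th root $T$ of a quasinormal operator is
quasinormal if and only if all its bounded parts are normaloid and
the domain of $T^n$ is a core for $T$. We determine when the core
condition is redundant. Closed $p$-hyponormal roots turn out to be
quasinormal, whereas closed paranormal roots need not be. For bounded
operators, we also prove that absolute-$(p,r)$-paranormal roots are
quasinormal for all $p,r>0$, and we solve the flatness problem for
paranormal operators.
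\end{abstract}
\maketitle

\section{Introduction}\label{Sec.1}

An operator can be far from normal even though one of its powers is
normal, as nilpotent matrices show. It is therefore natural to ask how
much has to be assumed about an operator before good properties of a
power pass to the operator itself. This paper answers the question for
quasinormality.

Throughout, $\hh$ is a complex Hilbert space, $\ogr(\hh)$ is the
algebra of bounded operators on $\hh$ and $\ogr_+(\hh)$ is its
positive cone. The symbols $\ddd(T)$, $\nul(T)$ and $\ran(T)$ stand
for the domain, kernel and range of an operator $T$, and $\spr(T)$ for
the spectral radius of $T\in\ogr(\hh)$. For positive selfadjoint
operators $X$ and $Y$, we write $X\preceq Y$ if
$\ddd(Y^{1/2})\subseteq\ddd(X^{1/2})$ and
$\|X^{1/2}h\|\Le\|Y^{1/2}h\|$ for $h\in\ddd(Y^{1/2})$. A closed
densely defined operator $T$ in $\hh$ is called:
\begin{itemize}
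\item \textit{quasinormal} if $T(T^*T)=(T^*T)T$,
\item \textit{$p$-hyponormal}, where $p>0$, if
$(TT^*)^p\preceq(T^*T)^p$ (\textit{hyponormal} if $p=1$),
\item \textit{paranormal} if $\|Th\|^2\Le\|T^2h\|\|h\|$ for
$h\in\ddd(T^2)$.
\end{itemize}
An operator $T\in\ogr(\hh)$ is called:
\begin{itemize}
\item of \textit{class A} if $T^*T\Le|T^2|$,
\item \textit{absolute-$(p,r)$-paranormal}, where $p,r>0$, if
\begin{equation}\label{abs}
\||T^*|^rh\|^{p+r}\Le\||T|^p|T^*|^rh\|^r\|h\|^p,\quad h\in\hh,
\end{equation}
\item \textit{normaloid} if $\|T\|=\spr(T)$.
\end{itemize}
A \textit{bounded part} of a closed operator $T$ is its restriction to
a closed subspace $\mm\subseteq\ddd(T)$ such that $T\mm\subseteq\mm$;
it is bounded by the closed graph theorem. We call $T$
\textit{hereditarily normaloid} if all its bounded parts are
normaloid. For bounded $T$ this is the usual notion (see
\cite{Dug05}). Paranormality passes to parts, and bounded paranormal
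operators are normaloid (see \cite{Fur01}). Hence paranormal
operators, and in particular those of class A, are hereditarily
normaloid. So are the bounded $k$-paranormal and $*$-paranormal
operators (see \cite{DKS26,ZZ12}).

Our starting point is the following result of P. Pietrzycki and
J. Stochel. It extends their answer \cite{PS21} to a question of
R. E. Curto, S. H. Lee and J. Yoon \cite{CLY20}.

\begin{theorem}[{\cite[Theorems~1.3 and 1.7]{PS23}}]\label{old}
Suppose that $T$ is either a bounded operator of class A or a closed
subnormal operator. If $T^n$ is quasinormal for some $n\Ge2$, then so
is $T$.
\end{theorem}

H. Stankovi\'c and C. Kubrusly asked whether class A can be replaced
by paranormality \cite[Question~2.11]{SK25}, and J.-B. Zhou and
S. Yang proved that it can \cite[Theorem~4.12]{ZY26}. Conditionally
positive definite roots were treated in \cite{JJPS26}. The case in
which $T^n$ is bounded and \emph{normal} has a longer history.
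Hyponormal and paranormal roots were dealt with by J. G. Stampfli
\cite{Sta62} and T. Ando \cite{And72}, and wider classes in
\cite{SK25,SK26}. Operators with normaloid parts were brought into
that problem by B. P. Duggal, C. S. Kubrusly and H. M. Stankovi\'c
\cite{DKS26}. All these results bear on the following problem (cf.\
\cite[Problem~1.2]{PS23}).

\begin{prob}\label{prob}
Which closed $n$th roots of quasinormal operators are quasinormal?
\end{prob}

Our first main result solves Problem~\ref{prob} for bounded operators.

\begin{theorem}\label{main}
Let $T\in\ogr(\hh)$ and let $n\Ge2$ be an integer. Then $T$ is
quasinormal if and only if $T$ is hereditarily normaloid and $T^n$ is
quasinormal.
\end{theorem}

It is not enough to assume that $T$ is normaloid, or that the norm of
every part is at most $1+\eps$ times its spectral radius, or that the
numerical radius of every part equals its spectral radius (see
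Example~\ref{ex1}).

The absolute-$(p,r)$-paranormal operators of T. Yamazaki and
M. Yanagida \cite{YY00} form another scale of normaloid operators,
with paranormality at $p=r=1$. Since \eqref{abs} does not visibly pass
to parts, they require an additional argument. It yields our second
main result.

\begin{theorem}\label{mainabs}
Let $T\in\ogr(\hh)$ be absolute-$(p,r)$-paranormal for some $p,r>0$.
If $T^n$ is quasinormal for some integer $n\Ge2$, then so is $T$.
\end{theorem}

The third main result solves Problem~\ref{prob} in general.

\begin{theorem}\label{mainunb}
Let $T$ be a closed operator in $\hh$ such that $T^n$ is quasinormal
for some integer $n\Ge2$. Then the following are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] $T$ is quasinormal,
\item[(ii)] $T$ is hereditarily normaloid and $\ddd(T^n)$ is a core
for $T$,
\item[(iii)] $T$ is hereditarily normaloid and
$\ddd(T^n)\subseteq\ddd(T^*)$,
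\item[(iv)] $T$ is $p$-hyponormal for some $p>0$.
\end{enumerate}
\end{theorem}

Closed subnormal operators are hyponormal, so Theorem~\ref{mainunb}
contains both halves of Theorem~\ref{old}. The question about closed
hyponormal roots was raised in \cite[Problem~1.2]{PS23} and in
\cite{DM20}. Whether the domain conditions in (ii) and (iii) are needed
depends only on $T^n$.

\begin{theorem}\label{dich}
Let $Q$ be a quasinormal operator in $\hh$ and let $n\Ge2$ be an
integer.
\begin{enumerate}
\item[(i)] If $\nul(Q^*)\subseteq\ddd(Q)$, then every closed
hereditarily normaloid $n$th root of $Q$ is quasinormal. If $Q$ is
normal, then every such root is normal.
\item[(ii)] If $\nul(Q^*)\not\subseteq\ddd(Q)$, then every quasinormal
$n$th root of $Q$ extends to a closed paranormal $n$th root $T$ of $Q$
which is not quasinormal. Moreover, $T$ can be chosen so that $T^2$ is
quasinormal and $T^*T\preceq|T^2|$.
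\end{enumerate}
\end{theorem}

Thus the theorem of Zhou and Yang fails for unbounded closed
operators. So does the class A theorem, if the defining inequality is
understood in the sense of forms.

The proofs rest on a comparison theorem for selfadjoint operators. If
$B$ is a positive selfadjoint operator in $\hh$ with spectral measure
$E$, we put
\[
\hh_t=\hh_t(B)=\ran(E([0,t])),\quad t\Ge0.
\]

\begin{theorem}\label{comp}
Let $A\in\ogr(\hh)$ be selfadjoint, $B\in\ogr_+(\hh)$ and $a,c\Ge0$.
Suppose that
\begin{equation}\label{sand}
0\Le\is{(tI-A)h}{h}\Le c\is{(tI-B)h}{h},\quad h\in\hh_t(B),\;t>a.
\end{equation}
Then $Ah=Bh$ for all $h\perp\hh_a(B)$. If $a=0$, then $A=B$.
\end{theorem}

Spectral subspaces of $|T^n|$ and fine partitions of its spectrum are
also used in \cite{ZY26}. What lets us dispense with paranormality is
that the first order estimate \eqref{sand} suffices, however large $c$
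may be. The reason is the divergence of $\int_0^1\D x/x$.

Theorem~\ref{comp} also applies to the flatness problem
\cite[Problem~4.2]{PS23}. For operators of class A, the next result is
\cite[Theorem~4.1]{PS23} if $n-m\Ge2$, and it is a recent theorem of
P. Pietrzycki \cite[Theorem~1.3]{P26} if $n-m=1$.

\begin{theorem}\label{flat}
Let $T\in\ogr(\hh)$ be paranormal. If
$(T^{*m}T^m)^{1/m}=(T^{*n}T^n)^{1/n}$ for some integers $1\Le m<n$
with $n\Ge3$, then $T$ is quasinormal.
\end{theorem}

The pair $(m,n)=(1,2)$ has to be excluded (see
\cite[Section~4]{PS23}). For no pair $(m,n)$ does Theorem~\ref{flat}
extend to hereditarily normaloid operators (see Example~\ref{ex2}).

\section{Preliminaries}\label{Sec.2}

We write $\zbb_+$ for the set of nonnegative integers. Let $X$ and $Y$
be positive selfadjoint operators. Then $X\preceq Y$ if and only if
$(I+Y)^{-1}\Le(I+X)^{-1}$. By the Heinz inequality, $X\preceq Y$
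implies $X^p\preceq Y^p$ for $0<p\Le1$ (see \cite[Chapter~10]{Sch12}
for both facts). The spectral theorem and H\"older's inequality give
\begin{equation}\label{hold}
\|X^\alpha h\|\Le\|X^\beta h\|^{\alpha/\beta}\|h\|^{1-\alpha/\beta},
\quad h\in\ddd(X^\beta),\;0<\alpha\Le\beta.
\end{equation}

By \cite[Theorem~3.1]{JJS14}, a closed densely defined operator $Q$ is
quasinormal if and only if all spectral projections $E(\varDelta)$ of
$|Q|$ reduce $Q$. Hence quasinormal operators are exactly the
orthogonal sums of bounded quasinormal operators; in particular, they
are hyponormal. If $Q$ is quasinormal and $h\in\ddd(Q)$, then
$\|E(\varDelta)Qh\|=\|E(\varDelta)|Q|h\|$ for every Borel set
$\varDelta$. By induction,
\begin{equation}\label{pow}
\ddd(Q^k)=\ddd(|Q|^k)\quad\text{and}\quad\|Q^kh\|=\||Q|^kh\|,
\quad h\in\ddd(Q^k),\;k\in\zbb_+.
\end{equation}
It follows that $Q$ is paranormal, and that $Q^k$ is quasinormal with
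$|Q^k|=|Q|^k$.

We claim no novelty for the next lemma. Invariance statements of this
kind are used in \cite{ZY26} and in \cite[Section~10]{ASS26}; the
latter also points to an earlier version for closed roots.

\begin{lemma}\label{inv}
Let $T$ be a closed operator such that $Q=T^n$ is quasinormal, and let
$B=|Q|^{2/n}$. Then for every $t\Ge0$, $T|_{\hh_t}$ is a bounded part
of $T$ and $\|T^n|_{\hh_t}\|^2\Le t^n$. In particular,
$\spr(T|_{\hh_t})^2\Le t$.
\end{lemma}

\begin{proof}
Since $\hh_0=\bigcap_{t>0}\hh_t$, we may assume that $t>0$. By
\eqref{pow}, $\hh_t$ consists precisely of the vectors
$h\in\bigcap_k\ddd(T^k)$ for which
$\sup_kt^{-nk}\|Q^kh\|^2<\infty$. Moreover, $Q\hh_t\subseteq\hh_t$ and
$\|Q|_{\hh_t}\|^2\Le t^n$. The operator
$T|_{\hh_t}\colon\hh_t\to\hh$ is closed, hence bounded. Therefore
\[
\|Q^kTh\|^2=\|TQ^kh\|^2\Le\|T|_{\hh_t}\|^2t^{nk}\|h\|^2,
\quad h\in\hh_t,\;k\in\zbb_+,
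\]
and so $T\hh_t\subseteq\hh_t$.
\end{proof}

The following fact is well known for bounded operators.

\begin{lemma}\label{phyp}
Every closed $p$-hyponormal operator is paranormal.
\end{lemma}

\begin{proof}
By the Heinz inequality, we may assume that $p\Le1$. Let $T=U|T|$ be
the polar decomposition, $h\in\ddd(T^2)$ and $y=Th$. Then
$y\in\ddd(|T|^p)\subseteq\ddd(|T^*|^p)$. The operator $U$ implements a
unitary equivalence between the restrictions of $|T|$ and $|T^*|$ to
the closures of their ranges. Hence $h\in\ddd(|T|^{1+p})$ and
$\||T|^{1+p}h\|=\||T^*|^py\|\Le\||T|^py\|$. Using \eqref{hold} twice,
we get
\[
\|y\|^{1+p}\Le\||T|^{1+p}h\|\|h\|^p\Le\|Ty\|^p\|y\|^{1-p}\|h\|^p.
\]
Thus $\|y\|^2\Le\|Ty\|\|h\|$.
\end{proof}

\section{Proof of the comparison theorem}\label{Sec.3}

The main step is the following lemma.

\begin{lemma}\label{log}
Let $B\in\ogr_+(\hh)$, $v\in\hh$, $s,\kappa\Ge0$ and
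$b>\max\{s,\|B\|\}$. If
\begin{equation}\label{logh}
|\is{h}{v}|^2\Le\kappa\is{(tI-B)h}{h},\quad
h\in\hh_t\ominus\hh_s,\;t\in(s,b),
\end{equation}
then $v\in\hh_s$.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $B$ and $\mu=\is{E(\cdot)v}{v}$.
For $t\in(s,b)$ and $\eps>0$, put
\[
h=\int_{(s,t]}\frac{E(\D x)v}{t+\eps-x},\qquad
J_\eps(t)=\int_{(s,t]}\frac{\mu(\D x)}{t+\eps-x}.
\]
Then $h\in\hh_t\ominus\hh_s$, $\is{h}{v}=J_\eps(t)$ and
$\is{(tI-B)h}{h}\Le J_\eps(t)$. So \eqref{logh} gives
$J_\eps(t)\Le\kappa$. Integrating in $t$ and using Tonelli's theorem,
we obtain
\[
\kappa(b-s)\Ge\int_{(s,b)}\log\frac{b+\eps-x}{\eps}\,\mu(\D x)
\Ge\mu((s,\infty))\log\frac{b-\|B\|}{\eps}.
\]
Letting $\eps\to0$, we see that $\mu((s,\infty))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
Fix $s\Ge a$, $u\in\hh_s$ and $b>\max\{s,\|B\|\}$. Let $t\in(s,b)$ and
$h\in\hh_t\ominus\hh_s$. The form of $tI-A$ is nonnegative on $\hh_t$,
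and $h\perp u$. The Cauchy--Schwarz inequality and \eqref{sand} yield
\[
|\is{h}{Au}|^2=|\is{(tI-A)h}{u}|^2
\Le c(b+\|A\|)\|u\|^2\is{(tI-B)h}{h}.
\]
By Lemma~\ref{log}, $Au\in\hh_s$. Thus $\hh_s$ reduces $A$ for every
$s\Ge a$.

If $a\Le s<t$, then $\hh_t\ominus\hh_s$ reduces both $A$ and $B$. On
this subspace $tI-B$ has norm at most $t-s$, and by \eqref{sand},
$tI-A$ has norm at most $c(t-s)$. For any $\delta>0$, the space
$\hh_a^\perp$ is a finite orthogonal sum of such subspaces with
$t-s\Le\delta$. Hence $\|(A-B)|_{\hh_a^\perp}\|\Le(c+1)\delta$, which
proves the first assertion. If $a=0$, then letting $t\to0$ in
\eqref{sand} shows that $A$ vanishes on its reducing subspace
$\hh_0=\nul(B)$. Therefore $A=B$.
\end{proof}

\section{Hereditarily normaloid $n$th roots of bounded quasinormal
operators}\label{Sec.4}

We prove slightly more than Theorem~\ref{main} requires. The case
$a>0$ will be used in Section~\ref{Sec.5}.

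\begin{proposition}\label{loc}
Let $T\in\ogr(\hh)$ be such that $Q=T^n$ is quasinormal, and let
$B=|Q|^{2/n}$ and $a\Ge0$. Suppose that
\begin{equation}\label{norms}
\|T|_{\hh_t}\|^2\Le t,\quad t\Ge a.
\end{equation}
Then $\hh_t$ reduces $T$ for every $t\Ge a$. If $a=0$, then $T$ is
quasinormal and $T^*T=B$.
\end{proposition}

\begin{proof}
Let $t>a$ and $h\in\hh_t$. By Lemma~\ref{inv} and \eqref{norms},
\[
\is{B^nh}{h}=\|T^nh\|^2\Le t^{n-1}\|Th\|^2.
\]
Since $t^n-x^n\Le nt^{n-1}(t-x)$ for $x\in[0,t]$, we get
\[
0\Le\is{(tI-T^*T)h}{h}\Le t^{1-n}\is{(t^nI-B^n)h}{h}
\Le n\is{(tI-B)h}{h}.
\]
By Theorem~\ref{comp}, $T^*T$ and $B$ agree on $\hh_a^\perp$, and on
all of $\hh$ if $a=0$.

Now let $h\perp\hh_a$. As $Q$ commutes with $B$, we have
$Q^kh\perp\hh_a$ for $k\in\zbb_+$. Thus, by \eqref{pow},
\[
\is{B^{nk}Th}{Th}=\|Q^kTh\|^2=\|TQ^kh\|^2
=\is{BQ^kh}{Q^kh}=\is{B^{nk+1}h}{h}.
\]
Polynomials in $x^n$ are dense in $C([0,\|B\|])$. Hence the spectral
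measure $E$ of $B$ satisfies
\[
\|E(\varDelta)Th\|^2=\int_\varDelta x\,\is{E(\D x)h}{h}
\]
for every Borel set $\varDelta$. Taking $\varDelta=[0,t]$ with
$t\Ge a$, we see that $T\hh_t^\perp\subseteq\hh_t^\perp$. By
Lemma~\ref{inv}, $\hh_t$ reduces $T$. If $a=0$, it follows that $T$
commutes with $B=T^*T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity follows from \eqref{pow} and the sentence after it.
Conversely, let $T$ be hereditarily normaloid and $T^n$ be quasinormal.
By Lemma~\ref{inv}, \eqref{norms} holds with $a=0$, so
Proposition~\ref{loc} applies.
\end{proof}

In the flatness problem, the spaces $\hh_t$ are not known in advance
to be invariant. Convexity makes up for this.

\begin{proof}[Proof of Theorem~\ref{flat}]
Put $B=(T^{*n}T^n)^{1/n}$. Fix $t>0$ and $h\in\hh_t(B)$, and set
\[
b_j=\|h\|^2-t^{-j}\|T^jh\|^2,\quad j=0,\ldots,n.
\]
By paranormality and the inequality of arithmetic and geometric means,
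this sequence is concave. Since $b_0=0$ and $b_n\Ge0$, it is
nonnegative. Consequently, $b_m\Ge\frac{n-m}{n-j}b_j$ for $j\Le m$ and
$b_m\Ge\frac mjb_j$ for $j\Ge m$. Using $1-x^m\Le m(1-x^j)$ for
$x\in[0,1]$, we obtain
\[
0\Le b_j\Le nb_m=n\is{(I-t^{-m}B^m)h}{h}
\Le mn\is{(I-t^{-j}B^j)h}{h},\quad j=1,\ldots,n.
\]
Multiply by $t^j$ and note that $\hh_t(B)=\hh_{t^j}(B^j)$.
Theorem~\ref{comp} then gives $T^{*j}T^j=B^j$ for $j=1,\ldots,n$. As
$n\Ge3$, we have $T^*T=B$, $T^*BT=B^2$ and $T^*B^2T=B^3$. Hence
\[
(BT-TB)^*(BT-TB)=B^3-B^3-B^3+B^3=0,
\]
so $T$ is quasinormal.
\end{proof}

\section{Absolute-$(p,r)$-paranormal $n$th roots of bounded
quasinormal operators}\label{Sec.5}

In this section $T=U|T|$ is the polar decomposition of
$T\in\ogr(\hh)$. We first establish \eqref{norms} near the top of the
spectrum of $B$, and then move downwards by means of
Proposition~\ref{loc}. The first lemma is a form of the monotonicity
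of the classes in $p$ and $r$ (cf.\ \cite{YY00}).

\begin{lemma}\label{mono}
If $T$ is absolute-$(p,r)$-paranormal and $k>\max\{p,r\}$, then
$Y=U|T|^k$ is paranormal.
\end{lemma}

\begin{proof}
Let $h$ be a unit vector with $y=Yh\ne0$, and put $x=U|T|^{k-r}h$.
Then $|T^*|^rx=y$. By \eqref{hold}, $\|x\|\Le\|y\|^{1-r/k}$ and
$\||T|^py\|\Le\|Yy\|^{p/k}\|y\|^{1-p/k}$. Applying \eqref{abs} to $x$,
we get $\|y\|^{p+r}\Le\|Yy\|^{pr/k}\|y\|^{p+r-2pr/k}$, that is,
$\|Yh\|^2\Le\|Y^2h\|$.
\end{proof}

\begin{lemma}\label{top}
Let $n\Ge2$ be an integer and $k\Ge3$ an odd integer. There exists
$\theta\in(0,1)$, depending only on $n$ and $k$, with the following
property. If $\|T\|\Le1$, $U|T|^k$ is paranormal, $T^n$ is quasinormal
and $B=|T^n|^{2/n}$, then $\|T|_{\hh_t}\|^2\Le t$ for all
$t\Ge\theta$.
\end{lemma}

\begin{proof}
Write $\theta=1-\eps^2$, where $\eps\in(0,\frac12]$ is to be chosen.
The letter $C$ denotes constants which depend only on $n$ and $k$ and
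may change from one occurrence to the next.

Suppose that $\gamma:=\|T|_{\hh_t}\|^2>t$ for some $t\Ge\theta$. Let
$P$ be the orthogonal projection onto $\mm=\hh_t$, and put
\[
X=\gamma^{-1/2}T,\qquad G=I-X^*X,\qquad G_0=PGP.
\]
Since $\theta<\gamma\Le1$, we have
$\|X\|^2\Le\theta^{-1}\Le1+2\eps^2$. By Lemma~\ref{inv},
\begin{equation}\label{contra}
X\mm\subseteq\mm,\qquad\|X|_\mm\|=1,\qquad\|X^n|_\mm\|<1.
\end{equation}
By the definition of $B$,
\begin{equation}\label{perp}
X^n\mm\perp X^n\mm^\perp\quad\text{and}\quad
\|X^ny\|^2\Ge\theta^n\|y\|^2,\quad y\in\mm^\perp.
\end{equation}
For $x\in\mm$, set
\[
d(x)=\is{Gx}{x},\qquad e(x)=\|(I-P)Gx\|^2,\qquad w(x)=d(x)+e(x).
\]
As $0\Le G_0\Le I$, we have $d(x)\Ge0$ and $\|Gx\|^2\Le w(x)$. We will
contradict \eqref{contra} in four steps.

{\sc Step 1.} Preliminary estimates.

Let $y\in\mm^\perp$ be a unit vector and $y_i=X^iy$. By \eqref{perp}
and the bound on $\|X\|$, we have
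$\theta^{2n}\Le\|y_i\|^2\Le\theta^{-n}$ for $0\Le i\Le n$. Since
$\is{Gy_i}{y_i}=\|y_i\|^2-\|y_{i+1}\|^2$ and
$0\Le G+2\eps^2I\Le2I$, it follows that
\begin{equation}\label{yi}
|\is{Gy_i}{y_i}|\Le C\eps^2,\qquad\|Gy_i\|\Le C\eps,
\qquad0\Le i\Le n-1.
\end{equation}
The case $i=0$ gives $\|G(I-P)\|\Le C\eps$, and hence
\begin{equation}\label{GG}
\|G-G_0\|\Le C\eps.
\end{equation}

The operator $Y=X(I-G)^{(k-1)/2}$ is a positive multiple of $U|T|^k$,
so it is paranormal. With $F=I-Y^*Y=I-(I-G)^k$, this gives
\[
W:=F-Y^*FY=I-2Y^*Y+Y^{*2}Y^2\Ge0.
\]
Define the polynomial $q$ by $1-(1-s)^k=ks-s^2q(s)$. Then
\begin{equation}\label{FY}
F=kG-Gq(G)G\quad\text{and}\quad Y=X+LG,
\quad\text{where }\|L\|\Le C.
\end{equation}
In particular, $\|Fu\|\Le C\|Gu\|$ for $u\in\hh$. Therefore, for all
$u,v\in\hh$,
\begin{multline}\label{err1}
|\is{FYu}{Yv}-\is{FXu}{Xv}|\\
\Le C\big(\|Gu\|\|Gv\|+\|Gu\|\|GXv\|+\|GXu\|\|Gv\|\big).
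\end{multline}
Together with \eqref{FY}, this yields
\begin{multline}\label{err2}
\big|\is{Wu}{v}-k\big(\is{Gu}{v}-\is{GXu}{Xv}\big)\big|\\
\Le C(\|Gu\|+\|GXu\|)(\|Gv\|+\|GXv\|).
\end{multline}

{\sc Step 2.} We show that
\begin{equation}\label{step2}
e(x)\Le C\eps^2\sum_{i=0}^{n-1}w(X^ix),\quad x\in\mm.
\end{equation}

Denote the sum by $\sigma$. Put $x_i=X^ix$ and $c_i=\is{Gx_i}{y_i}$,
with $y_i$ as in Step~1. Let $0\Le i\Le n-2$. By \eqref{err2} and
\eqref{yi}, $\is{Wx_i}{x_i}\Le C\sigma$ and
$\is{Wy_i}{y_i}\Le C\eps^2$. Since $W\Ge0$, we get
$|\is{Wx_i}{y_i}|\Le C\eps\sqrt\sigma$. Another application of
\eqref{err2} gives $|c_i-c_{i+1}|\Le C\eps\sqrt\sigma$. On the other
hand, by \eqref{perp},
\[
\sum_{i=0}^{n-1}c_i=\is{x}{y}-\is{X^nx}{X^ny}=0.
\]
Hence $|\is{Gx}{y}|=|c_0|\Le C\eps\sqrt\sigma$. Taking the supremum
over unit vectors $y\in\mm^\perp$ proves \eqref{step2}.

{\sc Step 3.} We show that if $\eps$ is small enough in terms of $n$
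and $k$, then
\begin{equation}\label{step3}
w(Xx)\Le C\big(w(x)+e(Xx)\big),\quad x\in\mm.
\end{equation}

Put $z=Xx$. Then $Gz=G_0z+(I-P)Gz$. The operator $q(G_0)$ is reduced
by $\mm$ and acts on $\mm^\perp$ as the scalar $q(0)$. By \eqref{GG},
$\|q(G)-q(G_0)\|\Le C\eps$. Hence \eqref{FY} gives
\begin{align*}
\is{Fz}{z}&\Ge\is{(kG_0-G_0^2q(G_0))z}{z}-q(0)e(z)-C\eps w(z)\\
&\Ge d(z)-q(0)e(z)-C\eps w(z),
\end{align*}
because $1-(1-s)^k\Ge s$ for $s\in[0,1]$. For small $\eps$, the last
expression is at least $\frac12w(z)-Ce(z)$. In the other direction,
$W\Ge0$ and \eqref{FY} imply that
$\is{FYx}{Yx}\Le\is{Fx}{x}\Le Cw(x)$. So, by \eqref{err1},
\[
\is{Fz}{z}\Le Cw(x)+C\sqrt{w(x)w(z)}\Le Cw(x)+\tfrac14w(z).
\]
The two bounds together prove \eqref{step3}.

{\sc Step 4.} Conclusion.

Let $K=K(n,k)\Ge1$ be a constant for which \eqref{step2} and
\eqref{step3} hold, and put $\rho=1/(4K)$. Fix $\eps$ so small that
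Step~3 applies and $K^2n\rho^{-n}\eps^2\Le\frac14$. For $x\in\mm$, the
sum $\varSigma=\sum_{j=0}^\infty\rho^jw(X^jx)$ is finite, since
$X|_\mm$ is a contraction. Applying \eqref{step3} to the terms with
$j\Ge1$ and then using \eqref{step2}, we obtain
\begin{align*}
\varSigma&\Le d(x)+K\rho\varSigma+K\sum_{j=0}^\infty\rho^je(X^jx)\\
&\Le d(x)+\tfrac14\varSigma+K^2n\rho^{-n}\eps^2\varSigma
\Le d(x)+\tfrac12\varSigma.
\end{align*}
Thus $\varSigma\Le2d(x)$, and consequently
\[
\|x\|^2-\|X^nx\|^2=\sum_{j=0}^{n-1}d(X^jx)
\Le2\rho^{-n}\big(\|x\|^2-\|Xx\|^2\big),\quad x\in\mm.
\]
Since $\|X|_\mm\|=1$, this forces $\|X^n|_\mm\|=1$, contrary to
\eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainabs}]
We may assume that $\|T\|\Le1$. By Lemma~\ref{mono}, $U|T|^k$ is
paranormal for some odd $k\Ge3$. Let $\theta$ and $B$ be as in
Lemma~\ref{top}. We claim that \eqref{norms} holds with $a=\theta^j$
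for every $j\in\zbb_+$.

This is clear for $j=0$. Suppose that it holds with $a=\theta^j$. By
Proposition~\ref{loc}, $\hh_a$ reduces $T$, and hence also $U$ and
$|T|$. Therefore the contraction $a^{-1/2}T|_{\hh_a}$ satisfies the
assumptions of Lemma~\ref{top}, with $a^{-1}B|_{\hh_a}$ in place of
$B$. It follows that $\|T|_{\hh_{at}}\|^2\Le at$ for
$t\in[\theta,1]$, which is the claim for $j+1$.

Letting $j\to\infty$, we get \eqref{norms} with $a=0$. By
Proposition~\ref{loc}, $T$ is quasinormal.
\end{proof}

\section{Closed $n$th roots of unbounded quasinormal
operators}\label{Sec.6}

We first show that every hereditarily normaloid root extends a
quasinormal root. What then remains is a question about domains.

\begin{lemma}\label{core}
Let $T$ be a closed hereditarily normaloid operator such that $Q=T^n$
is quasinormal. Put $B=|Q|^{2/n}$ and $\ee=\bigcup_{t>0}\hh_t$. Then
there exists a quasinormal operator $S\subseteq T$ such that $S^*S=B$
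and $S^n=Q$. If $S\ee\subseteq\ddd(T^*)$, then $T=S$.
\end{lemma}

\begin{proof}
Let $j$ be a positive integer. By Lemma~\ref{inv}, $T_j=T|_{\hh_j}$ is
a bounded part of $T$. Since $\hh_j$ reduces $Q$, the operator $T_j^n$
is quasinormal and $|T_j^n|^{2/n}=B|_{\hh_j}$. All parts of $T_j$ are
normaloid. So, by Lemma~\ref{inv} and Proposition~\ref{loc}, $T_j$ is
quasinormal and $T_j^*T_j=B|_{\hh_j}$.

Put $\kk_1=\hh_1$ and $\kk_j=\hh_j\ominus\hh_{j-1}$ for $j\Ge2$. Then
$\kk_j$ reduces $T_j$, the operator
$S=\bigoplus_{j\Ge1}T|_{\kk_j}$ is quasinormal, and $S^*S=B$. As $S$
is the closure of $T|_\ee$, we have $S\subseteq T$. By \eqref{pow},
$\ddd(S^n)=\ddd(B^{n/2})=\ddd(Q)$, so $S^n=Q$.

Suppose that $S\ee\subseteq\ddd(T^*)$. Since $T^*\subseteq S^*$, we
get $B|_\ee\subseteq T^*T$. But $\ee$ is a core for $B$, and both $B$
and $T^*T$ are selfadjoint. Hence $T^*T=B$ and
$\ddd(T)=\ddd(B^{1/2})=\ddd(S)$.
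\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainunb}]
By Section~\ref{Sec.2}, a quasinormal operator $T$ is hyponormal and
paranormal, and $\ddd(T^n)=\ddd(|T|^n)$ is a core for it. Thus (i)
implies (ii), (iii) and (iv). Each of these three conditions makes $T$
hereditarily normaloid (for (iv), use Lemma~\ref{phyp}). So let $B$,
$\ee$ and $S$ be as in Lemma~\ref{core}. We have to show that $T=S$.

(ii)$\Rightarrow$(i) We have $T|_{\ddd(T^n)}\subseteq S\subseteq T$,
and $S$ is closed.

(iii)$\Rightarrow$(i) We have
$S\ee\subseteq\ee\subseteq\ddd(T^n)\subseteq\ddd(T^*)$, so
Lemma~\ref{core} applies.

(iv)$\Rightarrow$(i) We may assume that $p\Le1$. The inclusions
$S\subseteq T$ and $T^*\subseteq S^*$ give $T^*T\preceq B$ and
$SS^*\preceq TT^*$. By the Heinz inequality,
\[
(SS^*)^p\preceq(TT^*)^p\preceq(T^*T)^p\preceq B^p.
\]
With $\phi(x)=(1+x^p)^{-1}$, it follows that
\begin{equation}\label{squeeze}
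0\Le\phi(TT^*)-\phi(B)\Le\phi(SS^*)-\phi(B).
\end{equation}
Fix $t>0$. The space $\hh_t$ reduces $S$ to a bounded quasinormal
operator, so
\[
\phi(SS^*)Sh=S\phi(B)h=\phi(B)Sh,\quad h\in\hh_t.
\]
Thus $S\hh_t$ is invariant for $\phi(B)$, and by \eqref{squeeze},
$\phi(TT^*)$ and $\phi(B)$ agree on it. Hence so do all their powers.
Every $y\in S\hh_t$ therefore has the same scalar spectral measure
with respect to these two operators. Since $y\in\hh_t$, this measure
is supported in $[\phi(t),1]$. Consequently,
$y\in\hh_t(TT^*)\subseteq\ddd(T^*)$. We have shown that
$S\ee\subseteq\ddd(T^*)$, so $T=S$ by Lemma~\ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}{\em (i)}]
Let $T$ be a closed hereditarily normaloid $n$th root of $Q$, and let
$B$ and $S$ be as in Lemma~\ref{core}. The space $\hh_1^\perp$ reduces
$Q$ to a closed operator which is bounded below and so has closed
range. Hence $\hh_1^\perp\subseteq\ran(Q)+\nul(Q^*)$. As both $\hh_1$
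and $\nul(Q^*)$ lie in $\ddd(Q)$, we get $\hh=\ran(Q)+\ddd(Q)$.

Take $f\in\ddd(T)$ and write $Tf=Qg+u$ with $g,u\in\ddd(Q)$. Then
$h=S^{n-1}g$ belongs to $\ddd(S)$ and $T(f-h)=u\in\ddd(T^n)$. Thus
$f-h\in\ddd(T^n)\subseteq\ddd(S)$, and so $f\in\ddd(S)$. This proves
that $T=S$.

If $Q$ is normal, then $\nul(Q^*)=\nul(Q)\subseteq\ddd(Q)$. Hence $T$
is an orthogonal sum of bounded quasinormal operators with normal
$n$th powers. A bounded hyponormal operator with a normal power is
normal \cite[Theorem~5]{Sta62}, so $T$ is normal.
\end{proof}

\section{Non-quasinormal $n$th roots and other
counterexamples}\label{Sec.7}

We begin with the obstruction that is specific to unbounded operators.

\begin{proof}[Proof of Theorem~\ref{dich}{\em (ii)}]
Let $S$ be a quasinormal $n$th root of $Q$, and put $B=S^*S$. The
spectral projections of $B$ reduce $S$, so they commute with the
orthogonal projection $P$ onto $\nul(S^*)$. In particular,
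$P\ddd(S)\subseteq\ddd(S)$.

The restriction of $B$ to $\nul(S^*)$ is unbounded. Indeed, otherwise
$\nul(S^*)\subseteq\hh_t$ for some $t>0$. The restriction of $S$ to
$\hh_t^\perp$ is then bounded below and has dense range, so it is
surjective. The same is true of its $n$th power. This gives
$\nul(Q^*)\subseteq\hh_t\subseteq\ddd(Q)$, contrary to the assumption.

By the spectral theorem, $\nul(S^*)$ is therefore the orthogonal sum
of two subspaces, each of which reduces $B$ to an unbounded operator.
Choose $f$ in the first and $g$ in the second, both outside
$\ddd(B^{1/2})=\ddd(S)$. No nontrivial linear combination of $f$ and
$g$ lies in $\ddd(S)$. Define $T$ on $\ddd(S)+\cbb f$ by
\[
T(h+\lambda f)=Sh+\lambda g,\quad h\in\ddd(S),\;\lambda\in\cbb.
\]
This operator is closed, being a one-dimensional extension of a closed
operator.

Let $h+\lambda f\in\ddd(T^2)$, so that $Sh+\lambda g=h'+\lambda'f$
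for some $h'\in\ddd(S)$ and $\lambda'\in\cbb$. Applying $P$, we get
$\lambda g-\lambda'f=Ph'\in\ddd(S)$. Hence $\lambda=\lambda'=0$ and
$h\in\ddd(S^2)$. Thus $T^2=S^2$, and consequently $T^j=S^j$ for every
$j\Ge2$. It follows that $T^n=Q$, $T$ is paranormal, $T^2$ is
quasinormal and $T^*T\preceq S^*S=|T^2|$. Finally,
$\ddd(T^n)\subseteq\ddd(S)$ is not a core for $T$, so $T$ is not
quasinormal.
\end{proof}

This construction applies, for instance, to
$S=\bigoplus_{j\Ge1}jV$ and $Q=S^n$, where $V$ is the unilateral
shift.

We turn to bounded operators. Let $\hh$ have the orthonormal basis
$\{e\}\cup\{f_j\}_{j\Ge0}\cup\{g_j\}_{j\Ge0}$, and let $\kk$ be the
closed span of $\{g_j\}_{j\Ge0}$. For $\alpha,\beta>0$ and
$s\in[0,1)$, define $T\in\ogr(\hh)$ by
\[
Te=\alpha f_0+\beta g_0,\qquad Tf_j=f_{j+1},\qquad Tg_j=sg_{j+1}.
\]
For $k\Ge1$, the operator $T^{*k}T^k$ is diagonal. Its entries are $1$
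at $f_j$, $s^{2k}$ at $g_j$, and
\[
\gamma_k=\alpha^2+\beta^2s^{2k-2}
\]
at $e$ (with $0^0=1$). Hence $\spr(T)=1$. If an invariant subspace
$\mm$ lies in $\kk$, then $T|_\mm$ is a multiple of an isometry.
Otherwise $\mm$ contains a vector $h$ with $\inf_k\|T^kh\|>0$, and so
$\spr(T|_\mm)=1$.

\begin{exa}\label{ex1}
Take $\alpha=1$, $s=0$ and $0<\beta\Le1$ (for $\beta=1$ this operator
appears, for a different purpose, in \cite[Example~2.2]{ZY26}). For
every $n\Ge2$, $T^n$ is the orthogonal sum of an isometry and a zero
operator, so it is quasinormal. Since $\|T\|^2=1+\beta^2>1$, $T$ is not
normaloid and hence not quasinormal. Nevertheless, every part satisfies
\[
\|T|_\mm\|\Le\sqrt{1+\beta^2}\,\spr(T|_\mm).
\]
Moreover, let $\xi_0,\xi_1,\ldots$ be the coordinates of a vector $h$
at $g_0,e,f_0,f_1,\ldots$. Then
$|\is{Th}{h}|\Le\sum_i|\xi_i||\xi_{i+1}|\Le\|h\|^2$. So the numerical
radius of every part equals its spectral radius. Finally, $T\oplus2I$
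is a normaloid, non-quasinormal operator whose $n$th power is
quasinormal for every $n\Ge2$.
\end{exa}

\begin{exa}\label{ex2}
Fix integers $1\Le m<n$ and take $s=\frac12$. At $\alpha=0$ we have
$\gamma_k^{1/k}=\frac14(2\beta)^{2/k}$, so the difference
$\gamma_m^{1/m}-\gamma_n^{1/n}$ is negative for $\beta=\frac14$ and
positive for $\beta=\frac34$. By continuity, it vanishes for some
$\alpha\in(0,\frac12)$ and $\beta\in(\frac14,\frac34)$. For these
parameters, $(T^{*m}T^m)^{1/m}=(T^{*n}T^n)^{1/n}$. Since $\gamma_1<1$,
$T$ is a contraction, and by the description of its parts it is
hereditarily normaloid. It is not quasinormal, because
$\gamma_k^{1/k}\to1\ne\gamma_1$ (see \eqref{pow}).
\end{exa}

\end{document}
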